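\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ra}{\longrightarrow}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}
\let\eps\varepsilon
\let\phi\varphi
\let\sm\smallsetminus

\begin{document}

\title[Partitions into monochromatic trees]{The hitting time for partitions into two monochromatic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, asymptotically almost surely, the random graph process reaches diameter two at the very step at which every $2$-colouring of its edges first admits a partition of the vertex set into two monochromatic trees. This proves the two-colour conjecture of Bal and DeBiasio with the sharp constant. The order of the threshold was found by Kohayakawa, Mota, and Schacht. We also show that $(\ln n/n)^{1/4}$ is the threshold for the partition property with three colours and three trees.
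\end{abstract}

\maketitle

\section{Introduction}

Given a graph $G$ and an integer $r\ge2$, let $G\ra\Pi_r$ stand for the statement that, however the edges of $G$ are coloured with $r$ colours, $V(G)$ can be partitioned into the vertex sets of at most $r$ monochromatic trees. Different trees may share a colour. The two-colour case of a conjecture of Bal and DeBiasio~\cite[Conjecture~8.1]{BD} asserts that $G(n,p)\ra\Pi_2$ holds \emph{asymptotically almost surely} (a.a.s.) whenever $\eps>0$ is fixed and
\begin{equation}\label{eq:conj}
p>(1+\eps)\Big(\frac{2\ln n}{n}\Big)^{1/2}.
\end{equation}

The function in~\eqref{eq:conj} is the threshold for diameter two, and it enters through the following obstruction (see~\cite{KMS}). Let $u$ and $v$ be vertices at distance at least three whose closed neighbourhoods $N[u]$ and $N[v]$ do not cover $V(G)$. Use red on the edges meeting $\{u,v\}$ and blue elsewhere. A monochromatic tree through $u$ stays in $N[u]$, and one through $v$ stays in $N[v]$, so a third tree is needed.

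Bal and DeBiasio proved that $p\ge C(\ln n/n)^{1/3}$ suffices. Kohayakawa, Mota, and Schacht~\cite{KMS} lowered this to $p\gg(\ln n/n)^{1/2}$, remarked that their proof works with a large constant factor, and left the constant $\sqrt2$ open. We show that the obstruction above is the last one to disappear. Let $(G_t)_{0\le t\le\binom n2}$ be the \emph{random graph process}, in which the edges of $K_n$ are inserted one at a time in uniformly random order.

\begin{theorem}\label{thm:main}
A.a.s.\ the following holds for all $t$: we have $G_t\ra\Pi_2$ if and only if $G_t$ has diameter at most two.
\end{theorem}

Heckel and Riordan~\cite{HR} obtained the same hitting time for rainbow connection number two. Together with Bollob\'as's theorem on the diameter of $G(n,p)$~\cite[Theorem~10.10]{Bo}, Theorem~\ref{thm:main} confirms the conjecture and describes the whole critical window.

\begin{corollary}
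If $p^2n=2\ln n+c_n$, then
\[
\lim_{n\to\infty}\PP\big(G(n,p)\ra\Pi_2\big)=
\begin{cases}
0,&\text{if }c_n\to-\infty,\\
\exp(-e^{-c}/2),&\text{if }c_n\to c\in\mathbb R,\\
1,&\text{if }c_n\to\infty.
\end{cases}
\]
\end{corollary}

For $r\ge3$, a construction of Ebsen, Mota, and Schnitzer~\cite[Proposition~4.1]{KMS} shows that $G(n,p)\ra\Pi_r$ a.a.s.\ fails when $p\ll(\ln n/n)^{1/(r+1)}$, and it was asked in~\cite{KMS} whether this bound is optimal. Later work treated the weaker property of being \emph{covered} by $r$ monochromatic trees, which may overlap. Buci\'c, Kor\'andi, and Sudakov~\cite{BKS} showed that for large $r$ even this requires a much higher density. For $r=3$, Kohayakawa, Mendon\c ca, Mota, and Sch\"ulke~\cite{KMMS} obtained a cover when $p\gg(\ln n/n)^{1/6}$, and Brada\v c and Buci\'c~\cite{BB} proved that the covering threshold is $(\ln n/n)^{1/4}$. We strengthen the last result to partitions, which answers the question for $r=3$.

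\begin{theorem}\label{thm:three}
There is a constant $C$ such that a.a.s.\ $G(n,p)\ra\Pi_3$ whenever $p\ge C(\ln n/n)^{1/4}$.
\end{theorem}

The proof of Theorem~\ref{thm:main}, in Section~\ref{sec:proof}, keeps three ideas from~\cite{KMS}: two roots joined by no monochromatic path, randomly distributed \emph{joker} vertices that can serve either tree (see also~\cite{HK,BD}), and the attachment of a leftover vertex through an edge inside its neighbourhood. The union bounds in~\cite{KMS} need every pair of vertices to have a large multiple of $\ln n$ common neighbours, whereas at the hitting time some pairs have only one. To overcome this, we turn almost the entire neighbourhood of a root into jokers, and we attach the leftover vertices by means of a hypergraph matching theorem. Section~\ref{sec:prelim} contains the tools, and Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}.

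\section{Preliminaries}\label{sec:prelim}

Throughout, $V$ is a set of $n$ vertices, $n$ is large, and $L=\ln n$. We write $N(u,v)=N(u)\cap N(v)$. In an edge-coloured graph $G$, the spanning subgraph of colour $c$ is $G_c$, the neighbourhood of $v$ in $G_c$ is $N_c(v)$, and $N_c(A)=\bigcup_{v\in A}N_c(v)$.

If $X$ is a sum of independent $[0,1]$-valued random variables and $\mu=\EE X$, then Chernoff's inequalities (see~\cite[Section~2.1]{JLR}) give
\begin{equation}\label{eq:chernoff}
\PP(|X-\mu|\ge\eps\mu)\le2e^{-\eps^2\mu/3}\quad(0<\eps\le1),
\qquad
\PP(X\ge t)\le e^{-t}\quad(t\ge7\mu).
\end{equation}
We also use the following two results. The first is a special case of Haxell's extension of Hall's theorem.

\begin{theorem}[Haxell~\cite{Ha}]\label{thm:haxell}
Let $\mathcal K_i$, $i\in I$, be finitely many finite families of sets of size one or two. Suppose that for every non-empty $I'\subseteq I$, no set of size at most $3(|I'|-1)$ meets all members of $\bigcup_{i\in I'}\mathcal K_i$. Then there are pairwise disjoint sets $K_i\in\mathcal K_i$, $i\in I$.
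\end{theorem}

\begin{theorem}[Fujita, Furuya, Gy\'arf\'as, and T\'oth~\cite{FFGT}]\label{thm:ffgt}
The vertex set of a $2$-edge-coloured graph with independence number $\alpha$ can be partitioned into at most $\alpha$ monochromatic trees.
\end{theorem}

Until the end of Section~\ref{sec:proof}, let
\[
d=\sqrt{2nL},\qquad \ell=\lceil10^{-4}L\rceil,\qquad p_\pm=\Big(\frac{2L\pm\ln L}{n}\Big)^{1/2}.
\]
Generate the process by giving the pairs of vertices independent uniform labels in $[0,1]$ and inserting them in increasing order. The pairs with label at most $p_\pm$ form a graph $G^\pm$, which is a term of the process and is distributed as $G(n,p_\pm)$. A pair of distinct vertices is \emph{thin} in a graph if it has fewer than $100\ell$ common neighbours.

\begin{lemma}\label{lem:gnp}
There is a constant $0<\gamma<1/100$ such that a.a.s.\ every graph $G$ with $G^-\subseteq G\subseteq G^+$ has the following properties.
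\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{p:deg} All degrees are $(1\pm0.01)d$. Any two vertices have at most $20L$ common neighbours, and any three have at most $6$.
\item\label{p:thin} The thin pairs are pairwise disjoint, their union is an independent set, and no vertex is adjacent to all four vertices of two thin pairs.
\item\label{p:sum} Every vertex $v$ satisfies
\[
\sum_{y\ne v}(2/3)^{|N(v,y)|}\le n^{0.35}
\qquad\text{and}\qquad
\sum_{y\ne v:\ \{v,y\}\text{ not thin}}(2/5)^{|N(v,y)|}\le n^{-0.005}.
\]
\item\label{p:sparse} A non-empty set $U$ satisfies $e(U)<0.3d|U|$ if $|U|\le n/2$, and $e(U)<\ell|U|/10$ if $|U|\le20\gamma d$.
\item\label{p:dense} For all vertices $u,v$, possibly equal, any two disjoint sets $X,X'\subseteq(N(u)\cup N(v))\sm\{u,v\}$ of size at least $\gamma d$ satisfy $e(X,X')\ge\gamma^2dL$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:chernoff}, a.a.s.\ all degrees in $G^-$ and $G^+$ are $(1\pm n^{-1/5})d$, and no pair has more than $20L$ common neighbours in $G^+$. Whenever we expose a neighbourhood below, we may thus assume that its size is $(1+o(1))d$. The expected number of triples with seven common neighbours in $G^+$ is at most $n^{10}p_+^{21}=o(1)$. This proves~\ref{p:deg}.

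A binomial variable $X$ with mean $\mu$ satisfies $\EE\theta^X\le e^{-(1-\theta)\mu}$ for $0<\theta<1$. In particular, if $\mu=(2+o(1))L$, then
\begin{equation}\label{eq:thin}
\PP(X<100\ell)\le100^{100\ell}e^{-0.99\mu}\le n^{-1.9}.
\end{equation}
Given $N_{G^-}(v)$, the numbers of $G^-$-neighbours of two further vertices $y,y'$ in $N_{G^-}(v)\sm\{y,y'\}$ are independent variables of this kind. So two thin pairs of $G^-$ intersect with probability at most $n^3n^{-3.8}+o(1)$. Three more configurations must be excluded: a thin pair that is an edge, two disjoint thin pairs joined by an edge, and two disjoint thin pairs with a common neighbour. Here it suffices to take thinness in $G^-$ and edges in $G^+$. Counting only common neighbours outside the configuration makes the relevant events independent. By~\eqref{eq:thin}, the expected number of configurations is
\[
O\big(n^2p_+n^{-1.9}+n^4p_+n^{-3.8}+n^5p_+^4n^{-3.8}\big)=o(1),
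\]
and~\ref{p:thin} follows.

For~\ref{p:sum}, expose $N_{G^-}(v)$ and split $V\sm\{v\}$ into $100$ classes that share $N_{G^-}(v)$ as evenly as possible. Fix a class $W$, and for $y\in W$ let $X_y$ count the $G^-$-neighbours of $y$ in $N_{G^-}(v)\sm W$. These are independent binomial variables with mean $(1.98+o(1))L$, and $X_y\le|N_G(v,y)|$. The sums
\[
\sum_{y\in W}(2/3)^{X_y}\qquad\text{and}\qquad\sum_{y\in W}n^{0.009}(2/5)^{\max\{X_y,100\ell\}}
\]
have terms in $[0,1]$, and their expectations are at most $n^{0.34+o(1)}$ and $o(1)$, respectively. By~\eqref{eq:chernoff}, with probability $1-o(1/n)$ they are at most $n^{0.35}/100$ and $n^{0.004}/100$. Adding over the classes and taking a union bound over $v$ gives~\ref{p:sum}.

If $|U|=u\le n/2$, then $\EE e_{G^+}(U)\le(1/4+o(1))du$. So the first bound in~\ref{p:sparse} fails for $U$ with probability $e^{-\Omega(du)}\le n^{-2u}$. If $u\le20\gamma d$ and $j=\lceil\ell u/10\rceil\ge10^{-5}Lu$, then
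\[
\PP\big(e_{G^+}(U)\ge j\big)\le\Big(\frac{eu^2p_+}{2j}\Big)^j\le(10^7\gamma)^j\le n^{-2u},
\]
provided that the constant $\gamma$ is small enough. As there are at most $n^u$ sets of size $u$, we obtain~\ref{p:sparse}.

For~\ref{p:dense}, expose the labels of all pairs meeting $\{u,v\}$. This leaves at most $3^{3d}$ candidates for $(X,X')$. For each of them $e_{G^-}(X,X')$ is binomial with mean at least $(2-o(1))\gamma^2dL$, so it is below $\gamma^2dL$ with probability $e^{-\Omega(dL)}$. A union bound completes the proof.
\end{proof}

We record a consequence of~\ref{p:sparse}. For all $X,T\subseteq V$,
\begin{equation}\label{eq:expand}
\text{if $0<|X|\le5\gamma d$ and $|N(x)\cap T|\ge\ell$ for all $x\in X$, then $|T|>3|X|$.}
\end{equation}
Indeed, otherwise $|X\cup T|\le4|X|\le20\gamma d$ and $e(X\cup T)\ge\ell|X|/2\ge\ell|X\cup T|/8$.

\section{Proof of the main result}\label{sec:proof}

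For a colouring $\phi$ of $E(G)$, we write $\phi\ra\Pi_r$ if $V$ can be partitioned into at most $r$ trees that are monochromatic under $\phi$. We divide the red--blue colourings into two classes, essentially as in~\cite{KMS}. Isolated vertices of $G_c$ count as components of colour $c$.

\begin{definition}\label{def:ext}
For $c\in\{\red,\blue\}$ let $V_c=\{v\in V\colon|N_c(v)|\ge d/3\}$. The colouring is \emph{extremal} if there are $r\in V_\red$ and $b\in V_\blue$ that lie in no common monochromatic component.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau$ be the first time at which the diameter is at most two. By~\cite[Theorem~10.10]{Bo}, a.a.s.\ $G^-$ has diameter greater than two and $G^+$ has diameter two. So we may assume that $G^-\subseteq G_{\tau-1}\subseteq G_\tau\subseteq G^+$, and that $G_{\tau-1}$ and $G_\tau$ satisfy~\ref{p:deg}--\ref{p:dense}. By~\ref{p:deg}, the obstruction from the introduction applies to $G_{\tau-1}$. On the other hand, Propositions~\ref{prop:nex} and~\ref{prop:ex} below give $G_\tau\ra\Pi_2$. The theorem follows because both properties in its statement are increasing.
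\end{proof}

\subsection{Non-extremal colourings}

This case corresponds to~\cite[Proposition~3.2]{KMS}. We give a short proof from our hypotheses.

\begin{proposition}\label{prop:nex}
If $G$ satisfies \ref{p:deg}--\ref{p:dense}, then $\phi\ra\Pi_2$ for every non-extremal colouring $\phi$ of~$G$.
\end{proposition}

\begin{proof}
Suppose not. Then each colour has at least three components. By~\ref{p:deg}, we have $V=V_\red\cup V_\blue$, and a blue component avoiding $V_\red$ has minimum degree above $0.6d$. By~\ref{p:sparse} such a component has more than $n/2$ vertices, so there is at most one. Hence there are $r_1,r_2\in V_\red$ in different blue components. Likewise, there are $b_1,b_2\in V_\blue$ in different red components $C_1,C_2$.

Every $r_i$ shares a component with every $b_j$. Since $r_i$ shares a red component with at most one of $b_1,b_2$, it shares a blue one with at least one of them. No $b_j$ shares a blue component with both $r_1$ and $r_2$. After relabelling, therefore, one blue component contains $r_1,b_2$, another contains $r_2,b_1$, and $r_i\in C_i$ for $i=1,2$.

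Now take $v\notin C_1\cup C_2$. If $v\in V_\red$, then its blue component contains $b_1$ and $b_2$. If $v\in V_\blue$, then it contains $r_1$ and $r_2$. Both are impossible.
\end{proof}

\subsection{Extremal colourings}

\begin{proposition}\label{prop:ex}
If $G$ satisfies \ref{p:deg}--\ref{p:dense} and has diameter at most two, then $\phi\ra\Pi_2$ for every extremal colouring $\phi$ of $G$.
\end{proposition}

The proof occupies the rest of this section. Fix $r$ and $b$ as in Definition~\ref{def:ext} and call them the red and the blue \emph{root}. They are distinct and non-adjacent, so $U=N(r)\cup N(b)$ contains neither of them.

A vertex $y\notin\{r,b\}$ is \emph{special} if it forms a thin pair with a root. By~\ref{p:thin}, this root is unique and is not adjacent to $y$, and there are at most two special vertices. For each special $y$ choose a common neighbour $q_y$ of $y$ and that root. This is the only use of the diameter assumption. The vertices $q_y$ are distinct by~\ref{p:thin}, and we denote their set by $Q$.

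A \emph{frame} is a pair $(A,B)$ of disjoint subsets of $(U\sm Q)\cup\{r,b\}$ such that $r\in A$, $b\in B$, and $G_\red[A]$ and $G_\blue[B]$ are connected. We call $A$ its red \emph{side} and $B$ its blue side. The \emph{jokers} of the frame are the vertices in
\[
\big(U\cap N_\red(A)\cap N_\blue(B)\big)\sm(A\cup B\cup Q),
\]
each of which may be added to either side. A vertex is \emph{left over} if it lies outside $A\cup B\cup N_\red(A)\cup N_\blue(B)$.

We first find a small frame with many jokers. Then we enlarge it so that few vertices are left over, and finally we attach those.

\subsection*{First stage: creating jokers}

\begin{claim}\label{cl:one}
After possibly exchanging the two colours, and with them the roots, there is a frame $(A_0,B_0)$ such that all but at most $4\gamma d$ vertices of $N(b)$ are jokers, and every $y\notin\{r,b\}$ has at most $\ell$ neighbours in $A_0\cup B_0$.
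\end{claim}

\begin{proof}
Start with $(A,B)=(\{r\},\{b\})$. Call $v\in U\sm(A\cup B\cup Q)$ \emph{useful} for the red side if $v\in N_\red(A)$ and $v$ has at least $\sqrt L$ red neighbours in $U\sm N_\red(A)$. Define usefulness for the blue side in the same way. As long as at least $\gamma d$ vertices are useful, pick one of them uniformly at random and add it to a side for which it is useful.

Each step increases $|U\cap N_\red(A)|+|U\cap N_\blue(B)|$ by at least $\sqrt L$, so there are at most $s=\lfloor5d/\sqrt L\rfloor$ steps. A vertex $y\notin\{r,b\}$ has at most $40L$ neighbours in $U$. Whatever happened before, a step therefore picks a neighbour of $y$ with probability at most $40L/(\gamma d)$. The probability that at least $j=\ell-2$ steps do so is at most
\[
\binom sj\Big(\frac{40L}{\gamma d}\Big)^j\le\Big(\frac{200e\sqrt L}{\gamma j}\Big)^j=o(1/n).
\]
Hence some outcome $(A_0,B_0)$ satisfies the second assertion.

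Remove from $U$ the vertices of $A_0\cup B_0\cup Q$ and those that are still useful. These are at most $2\gamma d$ vertices. Split the rest into $U_{11},U_{10},U_{01},U_{00}$, where the first index indicates membership in $N_\red(A_0)$ and the second indicates membership in $N_\blue(B_0)$.

Consider an edge between $U_{10}$ and $U_{01}$, or between $U_{11}$ and $U_{00}$. If it is red, it joins a vertex of $N_\red(A_0)$ that is not useful to a vertex of $U\sm N_\red(A_0)$, and similarly if it is blue. So there are at most $2|U|\sqrt L<\gamma^2dL$ such edges, and~\ref{p:dense} gives
\[
\min\{|U_{10}|,|U_{01}|\}<\gamma d\qquad\text{and}\qquad\min\{|U_{11}|,|U_{00}|\}<\gamma d.
\]
By symmetry, assume that $|U_{01}|<\gamma d$. Since $N_\blue(b)\subseteq N_\blue(B_0)$, we get $|U_{11}|\ge d/3-3\gamma d>\gamma d$, and thus $|U_{00}|<\gamma d$. Moreover, $b$ has no neighbour in $U_{10}$. Indeed, the edge to such a neighbour would be red and would complete a red path between the roots. So all but at most $4\gamma d$ neighbours of $b$ lie in $U_{11}$, which consists of jokers.
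\end{proof}

\subsection*{Second stage: distributing the jokers}

\begin{claim}\label{cl:two}
There is a frame $(A,B)$ whose set $Y$ of leftover vertices satisfies $|Y|\le5\gamma d$ and
\begin{equation}\label{eq:free}
|N(v,y)\sm(A\cup B)|\ge9\ell
\end{equation}
for all $y\in Y$ and $v\in\{r,b\}$ such that $\{v,y\}$ is not thin.
\end{claim}

\begin{proof}
Let $J$ be the set of jokers of $(A_0,B_0)$ in $N(b)$. Independently, add each vertex of $J$ to the red side, to the blue side, or to neither, with probability $1/3$ each. This yields a frame $(A,B)$.

By~\eqref{eq:expand}, fewer than $2\gamma d$ vertices have $\ell$ or more neighbours in $N(b)\sm J$. Let $y\ne b$ be any other vertex. If $y$ is left over, then no $w\in N(y)\cap J$ was added to the side of colour $\phi(yw)$. This has probability at most $(2/3)^{|N(b,y)|-\ell}$. By~\ref{p:sum}, the expected number of such leftover vertices is at most $(3/2)^\ell n^{0.35}=o(d)$. Hence $|Y|\le5\gamma d$ with probability $1-o(1)$.

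Now let $v$ be a root, and let $y\notin\{r,b\}$ be such that $\{v,y\}$ is not thin. Call $w\in N(v,y)$ \emph{lost} if it belongs to $J$ and was added to the side of the colour opposite to $\phi(yw)$. Let $X$ count the vertices of $N(v,y)$ that are not lost. Vertices are lost independently, each with probability at most $1/3$, and $\frac13+\frac23\cdot\frac1{10}=\frac25$. Therefore
\[
\PP(X<10\ell)\le10^{10\ell}\,\EE10^{-X}\le n^{0.003}(2/5)^{|N(v,y)|}.
\]
By~\ref{p:sum}, with probability $1-o(1)$ we have $X\ge10\ell$ for all such $v$ and $y$. If $y\in Y$, then every vertex of $N(v,y)$ added in this stage is lost. As $y$ has at most $\ell$ neighbours in $A_0\cup B_0$, inequality~\eqref{eq:free} follows.
\end{proof}

\subsection*{Third stage: attaching the leftover vertices}

Fix $A$, $B$, and $Y$ as in Claim~\ref{cl:two}, and put $S=A\cup B$.

\begin{claim}\label{cl:conn}
If $y\in Y$ and $T$ is a set of at most $9\ell$ vertices, then $G[N(y)\sm(S\cup T)]$ is connected.
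\end{claim}

\begin{proof}
Let $w$ be a vertex of this graph. The edge $yw$ is not a thin pair by~\ref{p:thin}, so $|N(y,w)|\ge100\ell$. Since $S\subseteq N[r]\cup N[b]$, property~\ref{p:deg} shows that at most $14$ vertices of $N(y,w)$ lie in $S$. The graph thus has minimum degree at least $\ell$. By~\ref{p:sparse} each of its components has more than $\gamma d$ vertices, and by~\ref{p:dense} with $u=v=y$ there is only one component.
\end{proof}

By~\ref{p:sparse}, every non-empty subset of $Y$ induces a graph with a vertex of degree less than $\ell/5$. So we can list $Y$ as $y_1,\dots,y_h$, with the special vertices last, so that each vertex has at most $\ell$ later neighbours. By~\ref{p:thin}, special vertices have no later neighbours.

We process $Y$ in this order and maintain two sets $P_\red$ and $P_\blue$, which may overlap. Initially
\[
P_\red=N_\red(A)\sm S\qquad\text{and}\qquad P_\blue=N_\blue(B)\sm S.
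\]
In step $i$ we choose a colour $c_i$ and add $y_i$ to $P_{c_i}$. Thus just before step $i$ we have $P_\red\cup P_\blue=V\sm(S\cup\{y_i,\dots,y_h\})$. We shall ensure that $P_c$ always lies in the component of $G_c$ containing the root of colour $c$. This implies
\begin{equation}\label{eq:roots}
N(r)\cap(P_\red\cup P_\blue)\subseteq P_\red\qquad\text{and}\qquad N(b)\cap(P_\red\cup P_\blue)\subseteq P_\blue.
\end{equation}
Indeed, a red neighbour of $r$ outside $S$ is in $P_\red$ from the start, while a blue neighbour of $r$ in $P_\blue$ would give a blue path between the roots. The second inclusion is symmetric.

Consider step $i$. A \emph{link} of colour $c$ for $y_i$ is a set $\{u\}$ or $\{w,u\}$ contained in $N(y_i)\cap(P_\red\cup P_\blue)$ such that $u\in P_c$ and the path $y_iu$ or $y_iwu$, respectively, lies in $G_c$. We call $u$ the \emph{end} of the link.

\begin{claim}\label{cl:link}
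Let $|T|\le8\ell$. If $F=N(y_i)\sm(S\cup T\cup\{y_{i+1},\dots,y_h\})$ meets both $N(r)$ and $N(b)$, then $F$ contains a link for $y_i$.
\end{claim}

\begin{proof}
Assume that $F$ contains no link of size one. Then $y_i$ is joined to $F\cap P_\red$ in blue and to $F\cap P_\blue$ in red. So these two sets partition $F$, and both are non-empty by~\eqref{eq:roots}. Claim~\ref{cl:conn} yields an edge $uw$ with $u\in F\cap P_\red$ and $w\in F\cap P_\blue$. If it is red, then $y_iwu$ is a red path. If it is blue, then $y_iuw$ is a blue path. Either way $\{u,w\}$ is a link.
\end{proof}

Suppose that $y_i$ is not special. By~\eqref{eq:free}, Claim~\ref{cl:link} applies to every $T$ with $|T|<8\ell$. We can therefore find $4\ell$ pairwise disjoint links for $y_i$ greedily. Keep a family $\mathcal K_i$ of $2\ell$ of them that have the same colour, and let $c_i$ be this colour.

If $y_i$ is special, we select a single link $K_i$ and let $c_i$ be its colour. For the first special vertex in the list we apply Claim~\ref{cl:link} with $T=Q\sm\{q_{y_i}\}$. For the second, if there is one, we let $T$ be the link selected for the first. In both cases $q_{y_i}\in F$, so $F$ meets the neighbourhood of one root, and by~\eqref{eq:free} it meets that of the other. The selected links are disjoint.

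In every case $y_i$ has a link of colour $c_i$. So it lies in the component of $G_{c_i}$ containing the root of that colour, as we promised.

Once all of $Y$ is processed, delete from each $\mathcal K_i$ the links that meet a link selected for a special vertex. At most four are deleted, so at least $\ell$ remain. Let $X\subseteq Y$ be a non-empty set of non-special vertices, and let $T$ meet every link in $\bigcup_{y_i\in X}\mathcal K_i$. Then each vertex of $X$ has at least $\ell$ neighbours in $T$, and $|T|>3|X|$ by~\eqref{eq:expand}. Theorem~\ref{thm:haxell} now completes our selection to pairwise disjoint sets $K_1,\dots,K_h$, where $K_i$ is a link of colour $c_i$ for $y_i$.

Define $f\colon V\to\{\red,\blue\}$ as follows. It is red on $A$, blue on $B$, and equal to $c_i$ on $K_i$. For every other vertex $v$, choose $f(v)$ so that $v\in P_{f(v)}$. Say that $v$ is \emph{attached} if, for $c=f(v)$, it is joined to the root of colour $c$ in $G_c[f^{-1}(c)]$. We check that every vertex is attached.

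This is clear for the vertices of $S$. Next let $v\in P_{f(v)}$. If $v\notin Y$, then an edge of colour $f(v)$ joins $v$ to the side of that colour. If $v=y_i$, then $f(v)=c_i$, and the end $u$ of $K_i$ satisfies $u\in P_{c_i}=P_{f(u)}$. As $u$ lies outside $Y$ or precedes $y_i$, it is attached by induction on $i$. Since $f=c_i$ on all of $K_i$, the link attaches $y_i$ as well.

Finally, a vertex $w\notin S\cup P_{f(w)}$ belongs to a selected link $\{w,u\}$ with end $u$. The edge $wu$ has colour $f(w)=f(u)$, and $u$ is attached by the previous case. So $w$ is attached too.

Hence $G_\red[f^{-1}(\red)]$ and $G_\blue[f^{-1}(\blue)]$ are connected, which proves Proposition~\ref{prop:ex}.\qed

\section{Extension to three colours}\label{sec:three}

We now prove Theorem~\ref{thm:three}. Put
\[
k=\lceil500L\rceil,\qquad p=(10^9k/n)^{1/4},\qquad m=\lceil10k/p\rceil,
\]
so that $10k\le pm\le11k$. By monotonicity it suffices to treat this value of $p$. By~\eqref{eq:chernoff} and the union bound, $G=G(n,p)$ a.a.s.\ has the following properties.
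\begin{enumerate}[label=(\alph*)]
\item\label{q:a} For $1\le j\le4$, any $j$ vertices have between $p^jn/2$ and $2p^jn$ common neighbours.
\item\label{q:b} Any two disjoint sets $X,X'$ of size at least $m$ satisfy $e(X,X')\ge p|X||X'|/2$.
\item\label{q:c} Every set $U$ satisfies $e(U)\le(4p|U|+k)|U|$.
\end{enumerate}
For~\ref{q:b}, one treats the at most $n^{2m}$ pairs of sets of size exactly $m$ and then averages. In~\ref{q:c}, a given set fails with probability at most $e^{-k|U|}$. Note that by~\ref{q:c},
\begin{equation}\label{eq:low}
\text{if $0<|Y|\le1000m$, then some $y\in Y$ has at most $10^5k$ neighbours in $Y$.}
\end{equation}
Fix such a graph $G$ and a colouring $\phi\colon E(G)\to\{1,2,3\}$.

We replace monochromatic components by sets that stay connected under random sampling, since a cover by such sets can be made disjoint. The two cases at the end of the proof mirror the well-known description of the $3$-colourings of $K_n$ with no spanning monochromatic component. As in~\cite{BB}, the density is used through common neighbours of three prescribed vertices and one further vertex.

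\subsection{Robust sets}

A set $D\subseteq V$ is \emph{closed} in colour $c$ if $|N_c(v)\cap D|<k$ for all $v\notin D$. The \emph{closure} of a set in colour $c$ is obtained by repeatedly adding vertices that violate this condition. A set $Z$ \emph{passes} a set $T$ if $|Z\cap T|\ge|T|/4$.

\begin{definition}\label{def:robust}
A set $D\subseteq V$ is \emph{robust} in colour $c$ if there are at most ten vertices of $D$, called \emph{hubs}, and at most $10n$ subsets of $V$ of size at least $k$, called \emph{tests}, with the following property. Whenever $Z\subseteq V$ contains all hubs and passes all tests, $G_c[D\cap Z]$ is non-empty and connected.
\end{definition}

For a robust set, closedness and closure always refer to its own colour. A singleton $\{x\}$ is robust with hub $x$ and no tests. Given a set $D$ that is robust in colour $c$, we obtain further such sets by three rules.
\begin{enumerate}[label=(R\arabic*)]
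\item\label{r:star} If $x\in D$, then $D\cup N_c(x)$ is robust, with $x$ as an additional hub.
\item\label{r:cl} The closure of $D$ is robust with the same hubs. When a vertex $v$ is added, its neighbourhood of colour $c$ in the current set becomes a new test.
\item\label{r:union} If $D'$ is robust in colour $c$ and $x\in D\cap D'$, then $D\cup D'$ is robust. It takes the hubs and tests of both sets, and $x$ as an additional hub.
\end{enumerate}
No set built below needs more than three hubs or $5n$ tests, so the limits in Definition~\ref{def:robust} are respected. Let $D_c(x)$ be the closure of $\{x\}\cup N_c(x)$ in colour $c$. It is robust with the single hub $x$.

\begin{lemma}\label{lem:win}
Each of the following conditions implies $\phi\ra\Pi_3$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{w:1} At most three robust sets with pairwise disjoint sets of hubs cover $V$.
\item\label{w:2} Some closed robust set $D$ contains at least $9k$ common neighbours of any three vertices.
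\end{enumerate}
\end{lemma}

\begin{proof}
Form a partition $V=Z_1\cup Z_2\cup Z_3$ by placing the hubs of the $i$th given set in $Z_i$ and all other vertices independently and uniformly at random. By~\eqref{eq:chernoff}, a fixed set of size at least $k$ is passed by all three parts with probability $1-O(n^{-2.2})$. So we may assume that all parts pass all tests, as well as up to $n^2$ further prescribed sets of size at least $k$.

In case~\ref{w:1}, call the given sets $D_i$. Extend the disjoint sets $D_i\cap Z_i$ to a partition of $V$ into sets $V_i\subseteq D_i$. Then $V_i=D_i\cap(Z_i\cup V_i)$ is connected in the colour of $D_i$ by Definition~\ref{def:robust}.

In case~\ref{w:2}, say that $D$ has colour $1$. Define a graph $\Gamma$ on $V\sm D$ by joining $u$ and $v$ if $|N_c(u)\cap N_c(v)\cap D|\ge k$ for some $c\in\{2,3\}$. Colour $uv$ with one such $c$, and let $T_{uv}=N_c(u)\cap N_c(v)\cap D$ be one of the prescribed sets. As $D$ is closed, any three vertices of $\Gamma$ have at least $6k$ common neighbours in $D$ that are joined to them only in colours $2$ and $3$. Each of these neighbours sends the same colour to two of the three vertices. There are six choices for the pair and the colour, so the three vertices span an edge of $\Gamma$.

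By Theorem~\ref{thm:ffgt}, $V\sm D$ can be partitioned into two monochromatic trees $F_2,F_3$ of $\Gamma$, possibly empty. For every edge $uv$ of $F_i$, add a vertex of $T_{uv}\cap Z_i$ to $V(F_i)$. This gives two disjoint sets, each spanned by a monochromatic tree of $G$. The remaining vertices form a subset of $D$ containing $D\cap Z_1$, which is connected in colour $1$.
\end{proof}

Two sets are \emph{separated} in colour $c$ if some set that is closed in colour $c$ contains one of them and is disjoint from the other. If both have size $s$, then at most $ks$ edges of colour $c$ join them. Since $pm^2/2\ge5km$, property~\ref{q:b} shows that sets of size at least $m$ cannot be separated in all three colours. For the same reason, if they are separated in two colours, then they are joined by an edge of the third.

\begin{lemma}\label{lem:bridge}
Let $X$ and $X'$ have size at least $400m$ and be separated in two colours. Then there is a closed robust set $D$ of the third colour, without hubs, such that $|X\sm D|<m$ and $|X'\sm D|<m$.
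\end{lemma}

\begin{proof}
Let $c$ be the third colour. Subsets of $X$ and $X'$ of size $s=400m$ are joined by at least $ps^2/2-2ks\ge1998ks$ edges of colour $c$. So the bipartite graph $G_c[X,X']$ has a subgraph $F$ of minimum degree at least $800k$.

Take the sets $N_F(v)$, $v\in V(F)$, as tests, and let $Z$ pass them. Then $F[V(F)\cap Z]$ is non-empty and has minimum degree at least $200k$. Suppose that the smaller vertex class of one of its components has size $a<m$. Together with any $a$ vertices of the other class, it spans at least $200ka$ edges. But~\ref{q:c} allows at most $(8pm+k)2a\le178ka$. Hence every component has at least $m$ vertices in each of $X$ and $X'$, and so any two components are joined by an edge of colour $c$.

Thus $V(F)$ is robust without hubs, and so is its closure $D$. We have seen that $|X\cap D|\ge m$. The sets $X\cap D$ and $X'\sm D$ are separated in all three colours, whence $|X'\sm D|<m$. By symmetry, $|X\sm D|<m$.
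\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

Suppose that $\phi\ra\Pi_3$ fails. Then the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:1} Every closed robust set misses at least $p^3n/4$ vertices.
\item\label{f:2} Every closed robust set misses at least $p^4n/4$ neighbours of each vertex $y$.
\item\label{f:3} Given closed robust sets of colours $1$, $2$, and $3$ with pairwise disjoint sets of hubs, some vertex has fewer than $3k$ neighbours in their intersection.
\end{enumerate}
Indeed, \ref{f:1} and~\ref{f:2} follow from Lemma~\ref{lem:win}\,\ref{w:2} and~\ref{q:a}, where for~\ref{f:2} we apply~\ref{q:a} to the three vertices together with $y$. For~\ref{f:3}, Lemma~\ref{lem:win}\,\ref{w:1} gives a vertex outside all three sets. It sends fewer than $k$ edges of each colour to their intersection.

\begin{claim}\label{cl:start}
After permuting the colours, there are distinct vertices $x,x'$ such that, for $D_1=D_1(x)$ and $D_2=D_2(x')$, each of $D_1\cap D_2$, $D_1\sm D_2$, and $D_2\sm D_1$ has at least $500m$ vertices.
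\end{claim}

\begin{proof}
Each common neighbour of four vertices sends the same colour to two of them. By~\ref{q:a}, among any four vertices there are therefore two, say $u$ and $v$, with $|N_c(u)\cap N_c(v)|\ge k$ for some $c$. This implies $v\in D_c(u)$. Take a maximal set of vertices containing no such pair. The at most nine sets $D_c(u)$ with $u$ in this set cover $V$. So a largest set of the form $D_c(x)$, say $D_1=D_1(x)$, has at least $n/9$ vertices.

By~\ref{q:b}, all but at most $m$ vertices outside $D_1$ have at least $pn/18$ neighbours in $D_1$, and fewer than $k$ of these are joined to them in colour $1$. By~\ref{f:1} we may thus assume that there is a set $U\subseteq V\sm D_1$ with $|U|\ge p^3n/10$ and $|N_2(v)\cap D_1|\ge pn/40$ for all $v\in U$. By the Cauchy--Schwarz inequality and averaging, some $x'\in U$ satisfies
\[
\sum_{v\in U}|N_2(x')\cap N_2(v)|\ge\frac1{|U|n}\Big(\frac{|U|pn}{40}\Big)^2=\frac{|U|p^2n}{1600}.
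\]
The term $v=x'$ and the terms smaller than $k$ contribute at most $2pn+k|U|=o(|U|p^2n)$. Every other term is at most $2p^2n$. Hence $D_2=D_2(x')$ contains at least $|U|/4000\ge500m$ vertices of $U$. The choice of $D_1$ gives $|D_1\sm D_2|\ge|D_2\sm D_1|\ge500m$. Finally, $|D_1\cap D_2|\ge|N_2(x')\cap D_1|\ge pn/40\ge500m$.
\end{proof}

The sets $D_1\sm D_2$ and $D_2\sm D_1$ are separated in colours $1$ and $2$. Lemma~\ref{lem:bridge} gives a closed robust set $D_3$ of colour $3$, without hubs, that misses fewer than $m$ vertices of each. Let $W=V\sm(D_1\cup D_2)$.

\medskip
\noindent\emph{Case 1: $|W|<500m$.}
Let $Y$ be the set of vertices lying in at most one of $D_1,D_2,D_3$. Then $|Y|\le502m$, and $Y\ne\varnothing$ by Lemma~\ref{lem:win}\,\ref{w:1}. Choose $y\in Y$ by~\eqref{eq:low}. Obtain $M$ from $N(y)$ by deleting the vertices of $Y$ and, for each colour $c$ with $y\notin D_c$, the vertices of $N_c(y)\cap D_c$. Then $|N(y)\sm M|\le(10^5+3)k$, and
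\begin{equation}\label{eq:M}
M\cap N_c(y)\subseteq\bigcap_{i\ne c}D_i\qquad\text{whenever }y\notin D_c.
\end{equation}

If $y\in D_i$ for some $i$, then $y$ lies in neither of the other two sets, and~\eqref{eq:M} gives $M\subseteq D_i\cup N_i(y)$. The closure of the last set is robust by~\ref{r:star} and~\ref{r:cl}, which contradicts~\ref{f:2}.

So $y\notin D_1\cup D_2\cup D_3$, and in particular $y\ne x,x'$. For each colour $c$, apply~\ref{f:3} to $D_c(y)$ and the two sets $D_i$ with $i\ne c$. By~\eqref{eq:M}, this gives a vertex $v_c$ with fewer than $3k$ neighbours in $M\cap N_c(y)$. Then $y,v_1,v_2,v_3$ have at most $(10^5+12)k<p^4n/2$ common neighbours. This contradicts~\ref{q:a}, whether or not these vertices are distinct.

\medskip
\noindent\emph{Case 2: $|W|\ge500m$.}
We apply Lemma~\ref{lem:bridge} three more times. The sets $D_1\cap D_2$ and $W$ are separated by $D_1$ and $D_2$, and yield a set $D_3'$ of colour $3$. The union $D_3\cup D_3'$ misses fewer than $4m$ vertices. So $D_3\cap D_3'=\varnothing$ by~\ref{r:union}, \ref{r:cl}, and~\ref{f:1}.

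Next, $(D_2\sm D_1)\cap D_3$ and $W\cap D_3'$ are separated by $D_2$ and $D_3$, and yield a set $D_1'$ of colour $1$. Likewise, $(D_1\sm D_2)\cap D_3$ and $W\cap D_3'$ yield a set $D_2'$ of colour $2$. Define
\begin{align*}
X_1&=D_1\cap D_2\cap D_3',& X_2&=D_1\cap D_2'\cap D_3,\\
X_3&=D_1'\cap D_2\cap D_3,& X_4&=D_1'\cap D_2'\cap D_3'.
\end{align*}
These sets miss at most $m$, $2m$, $2m$, and $3m$ vertices of $D_1\cap D_2$, $D_1\sm D_2$, $D_2\sm D_1$, and $W$, respectively. Hence $Y=V\sm(X_1\cup\dots\cup X_4)$ has at most $8m$ vertices. For each colour $c$ we have $D_c\cup D_c'\supseteq V\sm Y$. As before, this forces $D_c\cap D_c'=\varnothing$, and by Lemma~\ref{lem:win}\,\ref{w:1} it forces $Y\ne\varnothing$.

Choose $y\in Y$ by~\eqref{eq:low}. By~\ref{f:3}, for each $j$ some vertex $v_j$ has fewer than $3k$ neighbours in $X_j$. Fix $j$ and consider the common neighbours of $y$ and the three vertices $v_i$ with $i\ne j$. By~\ref{q:a}, at least $p^4n/2-10^5k-9k\ge3k$ of them lie in $X_j$. So $y$ sends at least $k$ edges of one colour to $X_j$. It therefore belongs to one of the three closed sets defining $X_j$.

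Each of the six sets $D_c,D_c'$ occurs in the definition of exactly two of the sets $X_j$. This identifies the six sets with the edges of the complete graph on $\{1,2,3,4\}$, where the pairs of disjoint edges are precisely the pairs $D_c,D_c'$. The sets containing $y$ thus correspond to pairwise intersecting edges that cover all four vertices. Such a family consists of the three edges at some vertex $j$. Hence $y\in X_j$, which contradicts $y\in Y$ and completes the proof.\qed

\medskip
This argument does not give the optimal constant in Theorem~\ref{thm:three}. In view of Theorem~\ref{thm:main}, one may ask whether $G_t\ra\Pi_3$ holds a.a.s.\ as soon as any four vertices have a common neighbour. We also leave open the threshold for $r\ge4$.

\begin{thebibliography}{99}

\bibitem{BD} D. Bal and L. DeBiasio, \emph{Partitioning random graphs into monochromatic components}, Electron. J. Combin. \textbf{24} (2017), Paper 1.18.

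\bibitem{Bo} B. Bollob\'as, \emph{Random graphs}, 2nd ed., Cambridge University Press, 2001.

\bibitem{BB} D. Brada\v c and M. Buci\'c, \emph{Covering random graphs with monochromatic trees}, arXiv:2109.02569.

\bibitem{BKS} M. Buci\'c, D. Kor\'andi, and B. Sudakov, \emph{Covering graphs by monochromatic trees and Helly-type results for hypergraphs}, arXiv:1902.05055.

\bibitem{FFGT} S. Fujita, M. Furuya, A. Gy\'arf\'as, and \'A. T\'oth, \emph{Partition of graphs and hypergraphs into monochromatic connected parts}, Electron. J. Combin. \textbf{19} (2012), no.~3, Paper 27.

\bibitem{Ha} P. E. Haxell, \emph{A condition for matchability in hypergraphs}, Graphs Combin. \textbf{11} (1995), 245--248.

\bibitem{HK} P. E. Haxell and Y. Kohayakawa, \emph{Partitioning by monochromatic trees}, J. Combin. Theory Ser. B \textbf{68} (1996), 218--222.

\bibitem{HR} A. Heckel and O. Riordan, \emph{The hitting time of rainbow connection number two}, arXiv:1209.2981.

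\bibitem{JLR} S. Janson, T. \L uczak, and A. Ruci\'nski, \emph{Random graphs}, Wiley, 2000.

\bibitem{KMMS} Y. Kohayakawa, W. Mendon\c ca, G. O. Mota, and B. Sch\"ulke, \emph{Covering $3$-edge-coloured random graphs with monochromatic trees}, arXiv:2006.14469.

\bibitem{KMS} Y. Kohayakawa, G. O. Mota, and M. Schacht, \emph{Monochromatic trees in random graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 191--208.

\end{thebibliography}

\end{document}
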